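\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ro}{R_{opt}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[A nonlocal curvature flow without convexity]{A nonlocal curvature flow in the plane without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Jordan curve surrounding the unit disc is moved by its curvature and the squared normal derivative of its capacity potential. We prove that either the flow is smooth for all time and converges exponentially to the stationary circle, or the complement of the enclosed domain pinches before an explicit time. Pinching never occurs for star-shaped data, and this condition is sharp. In dimensions three and higher, even a round sphere can develop a singularity.
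\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega_t$ be a family of bounded planar domains containing the closed unit disc. The capacity potential $u$ of $\Omega_t$ is the continuous function that equals $1$ on $\overline{B_1}$, vanishes outside $\Omega_t$, and is harmonic in between. We consider the flow in which $\Gamma_t=\partial\Omega_t$ has inward normal velocity
\begin{equation}\label{flow}
V=H-u_\nu^2,
\end{equation}
where $H$ is the curvature and $\nu$ the outer unit normal. This is the gradient flow of the energy
$$E(\Omega)=\length(\partial\Omega)+\int|\nabla u|^2$$
of Athanasopoulos--Caffarelli--Kenig--Salsa \cite{ACKS}. The disc $B_{\Ro}$ is stationary, where $\Ro>1$ solves $R(\log R)^2=1$.

Cardaliaguet--Ley \cite{CL} constructed viscosity solutions for a class of flows containing \eqref{flow} and studied their behaviour for large time. Yu \cite{Yu} proved short time existence of smooth solutions, and asked about their lifespan and their limit. Caffarelli--Yu \cite{CY} then showed that in the plane the flow is smooth for all time and converges to $B_{\Ro}$, provided that
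\begin{equation}\label{CYcond}
H>u_\nu^2\quad\text{on }\partial\Omega_0.
\end{equation}
This condition forces the domains to be convex and to shrink. We know of no other criterion for global smoothness of nonradial solutions.

For the curve shortening flow $V=H$, the theorem of Gage--Hamilton \cite{GH} on convex curves was extended by Grayson \cite{G} to all Jordan curves. The literal analogue of Grayson's theorem fails for \eqref{flow}, because $u_\nu^2$ pushes the curve outward and can close up a part of the complement. Our main result says that this is the only obstruction.

A \emph{chord} of a Jordan domain $\Omega$ is a segment $[x,y]$ that meets $\partial\Omega$ exactly at its endpoints. It is either interior or exterior. An exterior chord cuts off a \emph{bay} $D$, the bounded component of $\R^2\setminus(\overline\Omega\cup[x,y])$. We set
$$\cB(\Omega)=\sup\frac{\diam D}{|x-y|},$$
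the supremum being over all exterior chords, and $\cB(\Omega)=0$ if there are none.

\begin{thm}\label{main}
Let $\Omega_0\subset\R^2$ be a bounded, simply connected $C^{2,\alpha}$ domain containing $B_{r_0}$, where $1<r_0\le\Ro$. Let $[0,T)$ be the maximal interval of existence of the smooth flow. Then one of the following holds.
\begin{enumerate}
\item $T=\infty$. For large $t$ the curve $\Gamma_t$ is a polar graph $r=\rho(\theta,t)$, and for every $k$
$$\|\rho(\cdot,t)-\Ro\|_{C^k(\mathbb S^1)}\le C_ke^{-\lambda t},\qquad\lambda=\Ro^{-2}+2\Ro^{-3/2}.$$
\item $T\le E(\Omega_0)^4/(r_0-1)^2$, and $\cB(\Omega_t)\to\infty$ as $t\to T$.
\end{enumerate}
\end{thm}

The rate $\lambda$ is attained by concentric discs. The second alternative is excluded by a condition much weaker than \eqref{CYcond}. We write $x^\perp$ for the rotation of $x$ by $\pi/2$.

\begin{thm}\label{star}
The first alternative holds if $\Omega_0$ is star-shaped with respect to a point of $\overline{B_1}$, and in particular if $\Omega_0$ is convex. More generally, it holds if
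\begin{equation}\label{cond}
\big(a(x-x_0)+bx^\perp\big)\cdot\nu+c\,(H-u_\nu^2)\ge0\quad\text{on }\partial\Omega_0
\end{equation}
for some $x_0\in\overline{B_1}$, $b\in\R$ and $a,c\ge0$ with $a+c>0$.
\end{thm}

Thus a flow is global if and only if it is star-shaped about the origin at some time. The inequality $x\cdot\nu\ge0$ cannot be relaxed, and the theorem of \cite{CY} does not extend to any higher dimension.

\begin{thm}\label{sharp}
\begin{enumerate}
\item For every $\varepsilon>0$ there is a smooth, simply connected planar domain $B_1\subset\subset\Omega_0\subset B_6$ with $x\cdot\nu\ge-\varepsilon$ on $\partial\Omega_0$ and $T<\infty$.
\item Let $n\ge3$ and $p\in\R^n$ with $0<|p|<1$. For all large $S$, the round ball $\Omega_0=B_S(Sp)$ satisfies \eqref{CYcond}, and yet $T<\infty$.
\end{enumerate}
\end{thm}

Without convexity there is no a priori bound on $u_\nu^2$. At the tip of a slit it scales exactly like curvature, so it cannot be treated as a term of lower order. We use two tools to deal with this. The first is a maximum principle for a function of three points on the curve, modelled on Huisken's distance comparison \cite{H2}, with arc length replaced by the distance from a chord to the farthest point of the arc. The second is Huisken's monotonicity formula \cite{H1}, in which we rewrite the nonlocal term by a weighted form of Reilly's identity \cite{Re}.

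The passage from Gaussian density to curvature follows the idea of White \cite{W}. The quantity in \eqref{cond} is adapted from Smoczyk's work on star-shaped mean curvature flow \cite{S}; see also \cite{L}. For curves with a spatially constant forcing term, Dittberner \cite{D} found a sharp condition for embeddedness and proved convergence of global solutions, and these results are the closest in spirit to ours.

Section 2 contains estimates on the potential and a regularity lemma. Section 3 shows that \eqref{cond} is preserved in a suitable form. In Section 4 we prove the three-point estimates, and in Section 5 we turn them into curvature bounds. Theorems \ref{main} and \ref{star} are proved in Section 6, and Theorem \ref{sharp} in Section 7.

\section{Preparatory results}

We rely on the following result of Yu \cite{Yu}, in the form used in \cite[Section 2]{CY}. In $\R^n$, $H$ is the sum of the principal curvatures.

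\begin{thm}\label{local}
Every bounded $C^{2,\alpha}$ domain $\Omega_0\supset\supset B_1$ in $\R^n$ generates a unique flow on a maximal interval $[0,T)$. It is of class $C^{2+\alpha,1+\alpha/2}$ on compact subintervals and smooth for $t>0$. Two flows that are ordered by inclusion at one time remain ordered while both exist.
\end{thm}

Until Section 7, $\Omega_0$ is as in Theorem \ref{main}. We fix $R_0\ge\Ro$ with $\Omega_0\subset B_{R_0}$, and write
$$g=|\nabla u|,\quad f=g^2\quad\text{on }\Gamma_t,\qquad d_0=\min\{1,r_0-1\},\qquad E_0=E(\Omega_0).$$
Arc length $s$ increases in the direction of $\nu^\perp$. Time derivatives on $\Gamma_t$ are taken along the normal motion $\partial_tX=-V\nu$.

\begin{prop}\label{basic}
For all $t<T$ we have $B_{r_0}\subset\Omega_t\subset B_{R_0}$ and $\big||x|-\Ro\big|\le Ce^{-\lambda t}$ on $\Gamma_t$. Moreover,
$$\length(\Gamma_t)\le E_0,\qquad\int_0^T\!\!\int_{\Gamma_t}V^2\le E_0.$$
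\end{prop}

\begin{proof}
Discs centred at the origin evolve by $R'=(R\log R)^{-2}-R^{-1}$. The right-hand side is positive on $(1,\Ro)$ and negative on $(\Ro,\infty)$, and its derivative at $\Ro$ is $-\lambda$. Comparison with the flows of $B_{r_0}$ and $B_{R_0}$ gives the first two claims. By Hadamard's formula, $\frac d{dt}E(\Omega_t)=-\int HV+\int fV=-\int V^2$, which gives the rest.
\end{proof}

Following Ahlfors \cite{A}, we say that a Jordan curve has \emph{$M$-bounded turning} if any two of its points $x,y$ are joined by a subarc of diameter at most $M|x-y|$. The next lemma is Beurling's estimate together with its improvement for such curves. We include the classical proof, which goes back to Carleman.

\begin{lem}\label{decay}
Let $\gamma=1/2$, or, if $\Gamma_t$ has $M$-bounded turning, let $\gamma=\pi/(2\pi-1/M)\in(1/2,1)$. There is $C_0=C_0(r_0)$ such that
$$u\le C_0\dist(\cdot,\Gamma_t)^\gamma,\qquad\int_{B_r(p)}|\nabla u|^2\le C_0r^{2\gamma}\quad\text{for }|p|\ge r_0,\ r>0.$$
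\end{lem}

\begin{proof}
Let $q\in\Gamma_t$ and $r\le d_0$, and pick $q'\in\Gamma_t$ with $|q-q'|\ge2$. The circle $\partial B_r(q)$ meets $\Gamma_t$, so $u$ vanishes somewhere on it.

For almost every $r$ the circle is transversal to $\Gamma_t$. Each of the two arcs of $\Gamma_t$ from $q$ to $q'$ then crosses it an odd number of times. Hence some component of $\partial B_r(q)\setminus\overline{\Omega_t}$ has one endpoint on each arc. One subarc of $\Gamma_t$ between these endpoints contains $q$ and the other contains $q'$, so both have diameter at least $r$. Under $M$-bounded turning, the component therefore subtends an angle of at least $1/M$.

In either case, Wirtinger's inequality gives $\int_{\partial B_r}u^2\le(r/\gamma)^2\int_{\partial B_r}u_s^2$. Therefore $I(r)=\int_{B_r(q)}|\nabla u|^2$ satisfies
$$I(r)=\int_{\partial B_r(q)}uu_r\le\frac r{2\gamma}I'(r).$$
Since $\int|\nabla u|^2\le2\pi/\log r_0$, we get $I(r)\le Cr^{2\gamma}$ for all $r>0$. As $u$ is subharmonic outside $\overline{B_1}$, we also have $\sup_{B_{r/2}(q)}u^2\le Cr^{-2}\int_{B_r(q)}u^2\le CI(r)$ for $r\le d_0$. This proves the first estimate.

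For a general centre $p$, let $\delta=\min\{d_0,\dist(p,\Gamma_t)\}$. If $r\ge\delta$, the second estimate follows from what we have shown. If $r<\delta$, it follows from the case $r=\delta$, because $|\nabla u|^2$ is subharmonic in $B_\delta(p)$ and $\gamma\le1$.
\end{proof}

\begin{lem}\label{reg}
Let $r\le d_0$. Suppose that for $t\in[t_0-r^2,t_0]$ the curve $\Gamma_t$ has $M$-bounded turning and $|H|\le1/r$. Then for $t\in[t_0-r^2/2,t_0]$ and all $k\ge0$,
$$|\partial_s^kH|+|\partial_s^kf|\le C(k,M,r_0)\,r^{-k-1}.$$
\end{lem}

\begin{proof}
Rescale space by $1/r$ and time by $1/r^2$, and replace $u$ by $r^{-1/2}u(r\,\cdot)$. The law \eqref{flow} is unchanged. Within distance $1$ of the boundary, the new potential is harmonic in the domain and, by Lemma \ref{decay}, bounded by $C_0$.

Since $|H|\le1$, the curve contains a graph of small slope and definite length around each of its points. By bounded turning, no other part of the curve enters a disc of radius $c(M)$ about that point. The boundary $C^{1,1/2}$ estimate \cite[Section 8.11]{GT} now bounds $f$ in $C^{1/2}$. In particular the speed is bounded, so each local graph persists for a definite time. It solves
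$$h_t=\frac{h_{xx}}{1+h_x^2}+\sqrt{1+h_x^2}\,f .$$
If $h(\cdot,t)$ is bounded in $C^{k,1/2}$ with $k\ge1$, elliptic estimates bound $f$ in $C^{k-1,1/2}$. The interior parabolic Schauder estimate needs H\"older continuity of the coefficients and the right-hand side only in the space variable \cite{B}. It therefore bounds $h(\cdot,t)$ in $C^{k+1,1/2}$ on a smaller cylinder, and we conclude by induction.
\end{proof}

\section{Preservation of the `star-shapedness' condition}

Dilating a flow about a point of $\overline{B_1}$ produces a supersolution, and rotating it about the origin produces a solution. This section proves the infinitesimal form of these facts.

For a function $\varphi$ on $\Gamma_t$, extend $\varphi$ harmonically to $\Omega_t\setminus\overline{B_1}$ with zero values on $\partial B_1$. Let $\cN\varphi$ be the outer normal derivative of this extension on $\Gamma_t$, and set
\begin{equation}\label{L}
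\cL\varphi=\varphi_{ss}+H^2\varphi-2Hf\varphi-2g\,\cN(g\varphi).
\end{equation}

\begin{prop}\label{preserve}
Let $Z(x)=a(x-x_0)+bx^\perp$ with $a\ge0$ and $|x_0|\le1$. If $Z\cdot\nu+cV\ge0$ on $\Gamma_0$, then
$$F:=Z\cdot\nu+(c+2at)V\ge0\quad\text{on }\Gamma_t\text{ for all }t<T.$$
\end{prop}

\begin{proof}
On $\Gamma_t$ we have $\nabla u=-g\nu$, $u_{\nu\nu}=Hg$ and $D^2u(\nu,\nu^\perp)=-g_s$. The harmonic function $\partial_tu$ equals $-gV$ on $\Gamma_t$ and $0$ on $\partial B_1$. Hence $\partial_tg=\cN(gV)+HgV$. Together with $\partial_tH=V_{ss}+H^2V$, this gives $\partial_tV=\cL V$.

Let $\psi=Z\cdot\nu$. From $\partial_t\nu=V_s\nu^\perp$ and $\nu_s=H\nu^\perp$ we get
$$\partial_t\psi=-aV+V_s\,Z\cdot\nu^\perp,\qquad\psi_{ss}+H^2\psi=aH+H_s\,Z\cdot\nu^\perp.$$
The function $-Z\cdot\nabla u$ is harmonic and equals $g\psi$ on $\Gamma_t$. On $\partial B_1$ it equals $a(1-x_0\cdot x)|\nabla u|\ge0$. So it is the sum of the extension of $g\psi$ and a harmonic function $P\ge0$ that vanishes on $\Gamma_t$. Taking normal derivatives,
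$$\cN(g\psi)+P_\nu=ag-Hg\psi+g_s\,Z\cdot\nu^\perp.$$
It follows that $\cL\psi=aH-2af+V_s\,Z\cdot\nu^\perp+2gP_\nu$, and so
$$(\partial_t-\cL)F=af-2gP_\nu\ge0.$$

If $\varphi\ge0$ vanishes at a point, then $\varphi_{ss}\ge0$ and $\cN(g\varphi)\le0$ there, so $\cL\varphi\ge0$ there. On an interval $[0,t']$ with $t'<T$, the function $g$ is bounded in $C^{1,\alpha}$, so $\cL1<K$ for some $K$. For $\varepsilon>0$, the function $\varphi=F+\varepsilon e^{Kt}$ is positive at $t=0$ and satisfies $(\partial_t-\cL)\varphi>0$. It therefore has no first zero in $(0,t']$. Now let $\varepsilon\to0$.
\end{proof}

\section{Bounded turning}

In this section we control the turning constant of $\Gamma_t$ with no assumption on its curvature. We fix a time $t_1\in(0,T)$ and work on $[t_1,T)$.

Let $X(\cdot,t)$ be a $2\pi$-periodic counterclockwise parametrisation of $\Gamma_t$. Let $\vartheta(\sigma,t)$ be a continuous argument of $X(\sigma,t)$, so that $\vartheta$ increases by $2\pi$ over a period. Take $\sigma_1\ne\sigma_2$ and $\sigma_3$ between them, and let $x,y,z$ be the corresponding points of $\Gamma_t$. We call this triple \emph{admissible} if
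$$|x-y|<d_0\quad\text{and}\quad|\vartheta(\sigma_1,t)-\vartheta(\sigma_2,t)|<\pi/2.$$
A segment of length less than $d_0$ with endpoints on $\Gamma_t$ misses $\overline{B_1}$ and subtends an angle less than $\pi/3$ at the origin. So the second condition says that the arc from $\sigma_1$ to $\sigma_2$, closed up by $[x,y]$, has winding number zero about the origin. Write
$$d=|x-y|,\qquad m=\frac{x+y}2,\qquad\ell=|z-m|.$$
With $C_0$ from Lemma \ref{decay}, put
$$\eta_*=\min\Big\{\frac{d_0}{4R_0},\frac1{2C_0^2}\Big\},\qquad Q(t)=\max\Big\{\frac1{\eta_*},\ \sup\frac\ell d\Big\},$$
where the supremum is over admissible triples at time $t$. Define $Q_{in}(t)$ in the same way, using only the triples with $[x,y]\subset\overline{\Omega_t}$.

A triple with $\ell/d\ge1/\eta_*$ has $d\le d_0/2$ and $z\ne x,y$, so all nearby triples are admissible. On compact time intervals, $d$ is also bounded below for such triples, since the curves are smooth and embedded. Modulo the period, these triples therefore form a compact set. Consequently $Q$ is continuous, $Q_{in}$ is upper semicontinuous, and each is attained when it exceeds $1/\eta_*$.

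For a small $\eta>0$ we consider
$$G(x,y,z)=d-\eta\ell.$$
Replacing $[x,y]$ by a subsegment that is shorter by $h$ moves $m$ by at most $h/2$. Hence
\begin{equation}\label{shorten}
\text{passing to a proper subsegment of $[x,y]$ strictly decreases $G$.}
\end{equation}

\begin{lem}\label{chord}
The curve $\Gamma_t$ has $2Q(t)$-bounded turning.

If a triple attains $Q(t)>1/\eta_*$ or $Q_{in}(t)>1/\eta_*$, then $[x,y]$ is a chord. Together with the arc through $z$, it bounds a Jordan domain $D\subset B_\ell(m)\setminus\overline{B_1}$. If the chord is interior, then $D\subset\Omega_t$. If it is exterior, then $D$ is its bay. In particular,
\begin{equation}\label{split}
Q(t)\le\max\{Q_{in}(t),\cB(\Omega_t)\}.
\end{equation}
\end{lem}

\begin{proof}
Two points with $0<|x-y|<d_0$ have parameters that satisfy the condition on $\vartheta$. The curve between these parameters lies within distance $Q|x-y|$ of $m$. For $|x-y|\ge d_0$ we use $\diam\Gamma_t\le2R_0$. This proves the first claim.

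Take a maximising triple and let $\eta=d/\ell$. Suppose that the open segment contains a point $p\in\Gamma_t$. Choose its parameter $\sigma_4$ so that $\vartheta(\sigma_4)$ lies between $\vartheta(\sigma_1)$ and $\vartheta(\sigma_2)$. Then $\sigma_3$ lies between $\sigma_1$ and $\sigma_4$, or between $\sigma_4$ and $\sigma_2$. Thus $(x,p,z)$ or $(p,y,z)$ is admissible, and by \eqref{shorten} it has $G<0$. This contradicts maximality, so $[x,y]$ is a chord.

Say $\sigma_1<\sigma_2$, and choose $j\ge0$ with $\sigma_2-2\pi j\in(\sigma_1,\sigma_1+2\pi)$. The arc from $\sigma_2-2\pi j$ to $\sigma_1+2\pi$, closed up by the chord, is a Jordan curve with winding number $j+1$ about the origin. Hence $j=0$. The arc from $\sigma_1$ to $\sigma_2$ and the chord thus form a Jordan curve with winding number zero. It misses $\overline{B_1}$, and so does its inside $D$. Since $z$ is a farthest point from $m$ on the arc, $D\subset B_\ell(m)$.

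For an interior chord, $\partial D\subset\overline{\Omega_t}$, so $D\subset\Omega_t$. For an exterior chord, the connected set $\Omega_t$ misses $\partial D$ and contains the origin. So it misses $D$, and $D$ is the bay. Finally, $\diam D\ge\ell$, which gives \eqref{split}.
\end{proof}

Now let $\eta=\eta(t)\in(0,\eta_*)$ be $C^1$ and nonincreasing. By a \emph{contact} at time $t_0$ we mean a triple with the following properties: it attains $Q(t_0)$ or $Q_{in}(t_0)$, it has $G=0$, and $G\ge0$ for all nearby triples at all nearby times $t\le t_0$. If the inequality $Q<1/\eta$ holds at some time and fails later, then there is a contact at the first time it fails. At a contact we write
$$e=\frac{x-y}d,\qquad w=\frac{z-m}\ell,\qquad N_x=e+\frac\eta2w,\qquad N_y=e-\frac\eta2w.$$

\begin{lem}\label{contact}
The chord of a contact is exterior. Moreover $\nu(x)=-N_x/|N_x|$, $\nu(y)=N_y/|N_y|$, and
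\begin{align}
|N_x|V(x)+|N_y|V(y)&\le\eta'\ell-\frac\eta\ell,\label{c1}\\
|N_x|f(x)+|N_y|f(y)&\ge\frac\eta{2\ell}-\eta'\ell.\label{c2}
\end{align}
\end{lem}

\begin{proof}
Let $\iota=1$ if the chord is interior and $\iota=-1$ if it is exterior. The gradients of $G$ in $x$, $y$ and $z$ are $N_x$, $-N_y$ and $-\eta w$, and they are normal to $\Gamma_{t_0}$. The side on which the chord lies fixes the signs at $x$ and $y$. The inclusion $D\subset B_\ell(m)$ fixes the sign at $z$ and bounds the curvature there:
$$\iota\nu(x)=\frac{N_x}{|N_x|},\qquad\iota\nu(y)=-\frac{N_y}{|N_y|},\qquad\iota\nu(z)=w,\qquad\iota H(z)\ge\frac1\ell.$$

Keep $z$ fixed, and move $x$ and $y$ along the curve at unit speed, with initial velocities $\dot x=N_x^\perp/|N_x|$ and $\dot y=N_y^\perp/|N_y|$. The numbers $\dot x\cdot e^\perp$ and $\dot y\cdot e^\perp$ both lie in $[1-\eta^2/4,1]$. So the Hessian of $d$ in this direction is
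$$\frac{((\dot x-\dot y)\cdot e^\perp)^2}d\le\frac{\eta^4}{16d}\le\frac\eta{2\ell}.$$
The Hessian of $-\eta\ell$ is nonpositive, and the accelerations are $-H\nu$. Since $G$ has a local minimum, we obtain
\begin{equation}\label{second}
\iota\big(|N_x|H(x)+|N_y|H(y)\big)\le\frac\eta{2\ell}.
\end{equation}
Differentiating in time,
\begin{equation}\label{time}
0\ge\partial_tG=-\iota\big(|N_x|V(x)+|N_y|V(y)\big)+\iota\eta V(z)-\eta'\ell.
\end{equation}

Suppose that $\iota=1$. Since $f\ge0$ and $\eta'\le0$, \eqref{second} and \eqref{time} give $f(z)\ge1/(2\ell)$. On the other hand, $u$ is harmonic in $D$, vanishes on the arc, and is at most $C_0\sqrt d$ on the chord by Lemma \ref{decay}. Therefore
$$u\le C_0\sqrt d\ \frac{\log(\ell/|\cdot-m|)}{\log(2\ell/d)}\quad\text{in }D.$$
Both sides vanish at $z$, so $f(z)\le C_0^2d/\ell^2=C_0^2\eta/\ell<1/(2\ell)$. This is a contradiction.

Thus $\iota=-1$, and $V(z)\le H(z)\le-1/\ell$. Then \eqref{time} gives \eqref{c1}, and \eqref{c1} with \eqref{second} gives \eqref{c2}.
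\end{proof}

The first consequence is that the domain itself never pinches, whatever happens to its complement.

\begin{prop}\label{inner}
$Q_{in}$ is bounded on $[t_1,T)$.
\end{prop}

\begin{proof}
Fix a constant $\eta<1/Q(t_1)$. Suppose that $Q_{in}\ge1/\eta$ at some time. By upper semicontinuity there is a first such time $t_0>t_1$. Take a maximising triple $(x,y,z)$ at $t_0$. It has $G\le0$, and $[x,y]$ is an interior chord.

Let $(x',y',z')$ be a nearby triple at a nearby time $t<t_0$. Let $[x'',y'']$ be the closure of the component of $[x',y']\cap\Omega_t$ that contains the midpoint. The points $x'',y''\in\Gamma_t$ are close to $x,y$, so $(x'',y'',z')$ is one of the triples that define $Q_{in}(t)$. By \eqref{shorten},
$$G(x',y',z')\ge G(x'',y'',z')>0.$$
By continuity, $(x,y,z)$ is a contact. This contradicts Lemma \ref{contact}.
\end{proof}

Next, $Q$ needs a definite amount of time to grow.

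\begin{prop}\label{double}
For every $K$ there is $\delta=\delta(K,r_0,R_0)>0$ such that $Q(t')\le K$ implies $Q\le4K$ on $[t',t'+\delta]\cap[t',T)$.
\end{prop}

\begin{proof}
Let $\eta(t)=\frac1{2K}-\kappa(t-t')$ and $\delta=\frac1{4K\kappa}$, with $\kappa$ to be chosen. Suppose that $Q<1/\eta$ fails on the given interval, and take a contact at the first time it fails. At that time the curve has $8K$-bounded turning, so Lemma \ref{decay} holds with some $\gamma=\gamma(K)>1/2$.

We claim that $\Omega_t$ has exterior tangent discs of radius $d/8$ at $x$ and $y$. Let $x'\in\Gamma_t\cap B_{d/4}(x)$, with its parameter chosen so that its argument is close to that of $x$. As in Lemma \ref{chord}, one of $(x,x',z)$ and $(x',y,z)$ is admissible. The first is not, since $G(x,x',z)\le d/4-\eta(\ell-d)<0$. Hence $G(x',y,z)\ge0$.

As a function on $B_{d/4}(x)$, $G(\cdot,y,z)$ vanishes at $x$, has gradient $N_x$ there, and has Hessian at most $4/(3d)$. It is therefore negative in the disc of radius $d/8$ centred at $x+\frac d8\nu(x)$. So this disc misses $\Gamma_t$. The same argument applies at $y$, and the claim follows.

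A logarithmic barrier around the disc gives $g(x)\le Cd^{-1}\sup_{B_d(x)}u\le Cd^{\gamma-1}$, and likewise at $y$. Since $\ell=d/\eta$, \eqref{c2} becomes
$$\frac{\eta^2}{2d}+\frac{\kappa d}\eta\le Cd^{2\gamma-2}.$$
Here $\frac1{4K}\le\eta\le\frac1{2K}$ and $-1<2\gamma-2<0$. If $\kappa$ is large, this inequality is false for every $d>0$.
\end{proof}

Finally, the condition of Section 3 keeps the bays open.

\begin{prop}\label{outer}
\begin{enumerate}
\item If $\Omega_0$ satisfies \eqref{cond}, then $Q(t)\le Ce^{Ct}$ on $[t_1,T)$.
\item If $x\cdot\nu\ge1$ on $\Gamma_{t_1}$, then $Q$ is bounded on $[t_1,T)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases we have an inequality $Z\cdot\nu+\beta(t)V\ge\mu$ on $[t_1,T)$ with $\beta\ge0$. In case (1), Proposition \ref{preserve} gives it with $\mu=0$ and $\beta=c+2at\ge\beta(t_1)>0$. In case (2), we apply that proposition from time $t_1$ to $Z=x-x_0$, for every $x_0\in\overline{B_1}$. This gives the inequality with $Z=x$, $\mu=1$ and $\beta=2(t-t_1)$.

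Let $\|Z\|=\sup_{B_{R_0}}|Z|$. At a contact, the formulas for $\nu(x)$ and $\nu(y)$ yield
\begin{align*}
\beta\big(|N_x|V(x)+|N_y|V(y)\big)&\ge\mu(|N_x|+|N_y|)+Z(x)\cdot N_x-Z(y)\cdot N_y\\
&\ge2\mu-\eta\|Z\|,
\end{align*}
because $(Z(x)-Z(y))\cdot e\ge0$. By \eqref{c1},
\begin{equation}\label{final}
2\mu-\eta\|Z\|\le\beta\Big(\eta'\ell-\frac\eta\ell\Big).
\end{equation}

Fix $\eta_1<1/Q(t_1)$. In case (1), take $\eta=\eta_1e^{-\kappa^2(t-t_1)}$. The right-hand side of \eqref{final} is then at most $-2\beta(t_1)\kappa\eta$, which is impossible for large $\kappa$. In case (2), take $\eta=\eta_1$. The left-hand side is then $2-\eta R_0>0$, which is again impossible. So there is no contact, and $Q<1/\eta$ on $[t_1,T)$.
\end{proof}

\section{A monotonicity formula and consequences}

In this section we assume that $\Gamma_t$ has $M$-bounded turning for all $t\in[t_1,T)$, where $T\le\infty$. We let $\gamma>1/2$ be as in Lemma \ref{decay}, and we show that the curvature is bounded.

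For a point $p$ with $|p|\ge r_0$ and a time $t_0$, put $\tau=t_0-t$ and $\Phi=(4\pi\tau)^{-1/2}e^{-|x-p|^2/4\tau}$. Define the scale invariant quantities
$$\Theta(\tau)=\int_{\Gamma_t}\Phi,\qquad\cD(\tau)=\tau\int_{\Gamma_t}\Big(H-\frac{(x-p)\cdot\nu}{2\tau}\Big)^2\Phi.$$

\begin{prop}\label{mono}
If $0<\tau_1<\tau_2\le2$ and $t_0-\tau_i\in[t_1,T)$ for $i=1,2$, then
$$\Theta(\tau_1)+\int_{\tau_1}^{\tau_2}\cD(\tau)\frac{d\tau}\tau\le\Theta(\tau_2)+C\tau_2^{\gamma-1/2},$$
where $C$ depends only on $M$ and $r_0$.
\end{prop}

\begin{proof}
Huisken's computation \cite{H1}, with the additional outward velocity $f$, gives
$$\frac d{dt}\int_{\Gamma_t}\Phi=-\frac{\cD}\tau+\int_{\Gamma_t}f(H\Phi+\Phi_\nu).$$
In $\Omega_t\setminus\overline{B_1}$ consider the vector field $Y=(\nabla\Phi\cdot\nabla u)\nabla u-\Phi D^2u\nabla u$. Since $u$ is harmonic,
$$\operatorname{div}Y=D^2\Phi(\nabla u,\nabla u)-\Phi|D^2u|^2\le C\tau^{-3/2}e^{-|x-p|^2/8\tau}|\nabla u|^2.$$
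On $\Gamma_t$ we have $u_{\nu\nu}=-Hu_\nu$, so $Y\cdot\nu=f(H\Phi+\Phi_\nu)$. In the same way, $Y\cdot x=|\nabla u|^2(\Phi+\nabla\Phi\cdot x)$ on $\partial B_1$. This last expression is bounded, because $|\nabla u|\le1/\log r_0$ there and $\dist(p,B_1)\ge d_0$.

We apply the divergence theorem, and use Lemma \ref{decay} on the discs $B_{j\sqrt\tau}(p)$, $j\ge1$. This gives
$$\int_{\Gamma_t}f(H\Phi+\Phi_\nu)\le C\tau^{\gamma-3/2}+C.$$
The right-hand side is integrable at $\tau=0$, since $\gamma>1/2$.
\end{proof}

\begin{lem}\label{line}
Let $\Sigma_j$ be smooth Jordan curves with $M$-bounded turning. Suppose that $\diam\Sigma_j\to\infty$, that $\length(\Sigma_j\cap B_R)\le CR$ for all $R$, and that
$$\int_{\Sigma_j}\Big(H-\frac{x\cdot\nu}2\Big)^2e^{-|x|^2/4}\to0.$$
Then a subsequence converges in $C^1_{loc}$, with multiplicity one, to a line through the origin or to the empty set. In particular,
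$$\limsup_{j\to\infty}\,(4\pi)^{-1/2}\int_{\Sigma_j}e^{-|x|^2/4}\le1.$$
\end{lem}

\begin{proof}
The curvature is locally bounded in $L^2$, so the tangent is locally bounded in $C^{1/2}$ as a function of arc length. By bounded turning, $\Sigma_j$ is a single graph in a disc of uniform size about each of its points in $B_R$. So a subsequence converges in $C^1_{loc}$, with multiplicity one, to a properly embedded, possibly empty, one-dimensional manifold $\Sigma$. It solves $H=x\cdot\nu/2$ weakly, and hence smoothly.

The curves $\Sigma_j$ are connected and their diameters tend to infinity, so every component of $\Sigma$ is unbounded. Differentiating the equation shows, as in \cite{AL}, that $He^{-|x|^2/4}$ is constant on each component. Since $|H|\le|x|/2$, this constant is zero. Each component is thus a line through the origin, and by embeddedness there is at most one. The last claim follows because the length bound controls the Gaussian tails uniformly.
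\end{proof}

\begin{prop}\label{curv}
The curvature is bounded on $[t_1,T)$, and $T=\infty$.
\end{prop}

\begin{proof}
Suppose that $H$ is unbounded. Choose times $t_j\to T$ (for $j\ge2$) and points $p_j\in\Gamma_{t_j}$ such that
$$K_j:=|H(p_j,t_j)|=\max_{t_1\le t\le t_j}\max_{\Gamma_t}|H|\to\infty.$$
Fix $\delta\in(0,1]$ with $t_j\ge t_1+2\delta$ for all large $j$.

For $t\ge t_1+\delta$ and $r\le1$, apply Proposition \ref{mono} with centre $(p_j,t+r^2)$, $\tau_1=r^2$ and $\tau_2=r^2+\delta$. Since $\length(\Gamma_t)\le E_0$ at all times, we get
$$\length(\Gamma_t\cap B_r(p_j))\le Cr,$$
and this holds trivially for $r\ge1$. Let $\Theta_j,\cD_j$ be centred at $(p_j,t_j)$. Then Lemma \ref{line} applies to the curves $\tau_j^{-1/2}(\Gamma_{t_j-\tau_j}-p_j)$ whenever $\tau_j\to0$ and $\cD_j(\tau_j)\to0$.

By Proposition \ref{mono}, $\int_0^\delta\cD_j\,d\tau/\tau\le C$. So there is $\tau_j\in[K_j^{-1},K_j^{-1/2}]$ with $\cD_j(\tau_j)\le C/\log K_j$. Lemma \ref{line} gives $\limsup\Theta_j(\tau_j)\le1$. The flow is smooth and embedded at $(p_j,t_j)$, so $\Theta_j(\tau)\to1$ as $\tau\to0$ for each $j$. Using Proposition \ref{mono} again,
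\begin{equation}\label{nodiss}
\int_0^{\tau_j}\cD_j\frac{d\tau}\tau\le\Theta_j(\tau_j)-1+C\tau_j^{\gamma-1/2},\quad\text{so}\quad\int_0^{\tau_j}\cD_j\frac{d\tau}\tau\to0.
\end{equation}

Lemma \ref{reg} with $r=1/K_j$ gives $|V|\le CK_j$, $|H_s|\le CK_j^2$ and $|\partial_tH|\le CK_j^3$ for $0\le t_j-t\le\frac12K_j^{-2}$. Hence there is $c_1>0$, independent of $j$, with the following property. For $\tau\le2c_1K_j^{-2}$, the curve $\Gamma_{t_j-\tau}$ contains an arc of length $c_1/K_j$ inside $B_{1/K_j}(p_j)$ on which $|H|\ge K_j/2$. The tangent turns by at least $c_1/2$ along this arc.

By \eqref{nodiss}, we can choose $\tau_j'\in[c_1K_j^{-2},2c_1K_j^{-2}]$ with $\cD_j(\tau_j')\to0$. The corresponding rescaled curves subconverge to a line in $C^1_{loc}$, which is incompatible with this turning. So $H$ is bounded.

By Lemma \ref{reg}, all derivatives of $H$ and $V$ along the curve are bounded on $[t_1,T)$. If $T$ were finite, $\Gamma_t$ would converge smoothly as $t\to T$. The limit would enclose $B_{r_0}$, and it would be embedded by bounded turning. Theorem \ref{local} would then continue the flow past $T$.
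\end{proof}

\section{Long term existence and asymptotics}

We now put the estimates together. The remaining ingredient is that a flow which lives long enough becomes star-shaped.

\begin{lem}\label{goodtime}
If $T>T_*:=E_0^4/(r_0-1)^2$, then $x\cdot\nu\ge1$ on $\Gamma_t$ for some $t\in(0,T)$.
\end{lem}

\begin{proof}
By Proposition \ref{basic}, there is $t\in(0,T)$ with $\int_{\Gamma_t}V^2\le E_0/T_*$. Let $L=\length(\Gamma_t)$ and $\varepsilon=\int_{\Gamma_t}\max\{-H,0\}$. Since $H\ge V$,
$$\varepsilon L\le L^{3/2}\Big(\int_{\Gamma_t}V^2\Big)^{1/2}\le r_0-1.$$

Fix $q\in\Gamma_t$ and parametrise $\Gamma_t$ by arc length starting from $q$. Let $\theta(s)=\int_0^sH$, so that $\theta(L)=2\pi$ and
$$(X(s)-q)\cdot\nu(q)=-\int_0^s\sin\theta=\int_s^L\sin\theta.$$
Let $s_*$ be the first point where $\theta=\pi$. On $[0,s_*]$ we have $-\varepsilon\le\theta\le\pi$, so $-\sin\theta\le\varepsilon$. On $[s_*,L]$ we have $\pi-\varepsilon\le\theta\le2\pi+\varepsilon$, so $\sin\theta\le\varepsilon$. Hence $(x-q)\cdot\nu(q)\le\varepsilon L$ on $\Gamma_t$, and therefore on $\overline{\Omega_t}$. Taking $x=r_0\nu(q)$ gives $q\cdot\nu(q)\ge r_0-\varepsilon L\ge1$.
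\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $T\le T_*$. By Lemma \ref{chord} and Proposition \ref{curv}, $Q$ is unbounded on $[t_1,T)$. By Proposition \ref{double}, $Q(t)\to\infty$ as $t\to T$. Proposition \ref{inner} and \eqref{split} then give $\cB(\Omega_t)\to\infty$. This is the second alternative.

Suppose now that $T>T_*$, and take for $t_1$ the time given by Lemma \ref{goodtime}. By Proposition \ref{outer}(2), $Q$ is bounded on $[t_1,T)$. By Proposition \ref{curv} and Lemma \ref{reg}, $T=\infty$ and all derivatives of the curvature are bounded uniformly for $t\ge t_1$.

Write $R=\Ro$. Along $\Gamma_t$, the function $|x|^2$ has bounded second derivative, and it tends uniformly to $R^2$ by Proposition \ref{basic}. Hence $x\cdot\nu^\perp\to0$ uniformly. So for large $t$ the curve is a polar graph $\rho=R+v$, with $v$ bounded in every $C^k$. Interpolation with $|v|\le Ce^{-\lambda t}$ gives $\|v\|_{C^k}\le C_ke^{-3\lambda t/4}$ for every $k$.

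The flow reads $\partial_tv=\mathcal F(v)$, with $\mathcal F(0)=0$. The map $\mathcal F$ is smooth from a neighbourhood of $0$ in $C^{k+2,1/2}(\mathbb S^1)$ to $C^{k,1/2}(\mathbb S^1)$. To see this, pull the Dirichlet problem back to a fixed annulus and apply the implicit function theorem. By the computation in Section 3, $D\mathcal F(0)$ is the operator \eqref{L} on $\partial B_R$, where $H=f=1/R$. It multiplies $e^{ij\theta}$ by $-\lambda_j$, where
$$\lambda_j=\frac{j^2+1+2j\coth(j\log R)}{R^2}\ge\lambda_0=\frac{1+2/\log R}{R^2}=\lambda.$$
Thus $\partial_tv-\cL v=O(e^{-3\lambda t/2})$ in every Sobolev space $W^{k,2}(\mathbb S^1)$, and $e^{t\cL}$ has norm $e^{-\lambda t}$ on these spaces. Duhamel's formula gives $\|v\|_{W^{k,2}}\le C_ke^{-\lambda t}$ for every $k$, which is the first alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
A domain that is star-shaped with respect to $x_0$ satisfies \eqref{cond} with $a=1$ and $b=c=0$. If \eqref{cond} holds and $T<\infty$, then $Q$ is bounded by Proposition \ref{outer}(1). This contradicts Proposition \ref{curv}.
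\end{proof}

\section{Examples of singularities}

In both examples we show that a global smooth flow would have to change its topology.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Choose a smooth function $\omega:[0,6]\to[0,\pi/4]$ with $|\omega'|\le\varepsilon/36$ that is constant on $[0,5/2]$, positive on $[0,4)$ and zero on $[4,6]$. For small $\delta>0$, consider in polar coordinates the domain
$$B_6\setminus\{r\ge2,\ |\theta|\le\omega(r)+\delta\}.$$
On the two sides of the removed channel, $|x\cdot\nu|\le r^2|\omega'|\le\varepsilon$. At each of the four corners, a radial segment meets a circle centred at the origin. We can therefore round off the corners, within small neighbourhoods, keeping $x\cdot\nu\ge0$ there. Call the resulting domain $\Omega_0^\delta$.

Let $p=(3,0)$ and $q=(5,0)$. Fix a smooth domain $U_0$ with
$$B_1\subset\subset U_0\subset B_{3/2}\cup\{r<11/2,\ \omega(r)<\theta<\pi/2\}$$
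whose boundary contains a segment of the horizontal axis around $q$. We also require a simple path $\Pi$ from $0$ to $q$ that lies in $U_0\cup\{q\}$, lies above the axis except at its ends, and is vertical near $q$. Fix $r_1>0$ such that $\Omega_0^\delta\subset O_0:=B_7\setminus\overline{B_{r_1}(p)}$ for all small $\delta$.

Let $U_t$ and $O_t$ be the flows of $U_0$ and $O_0$. On $\partial U_0$ near $q$ we have $V=-u_\nu^2<0$, by Hopf's lemma. So there is a small $t_0>0$, independent of $\delta$, with $\Pi\subset U_{t_0}$ and $p\notin O_{t_0}$. For small $\delta$, the rotation of $U_{t_0}$ by the angle $\delta$ still contains $\Pi$.

Suppose that the flow of $\Omega_0^\delta$ is smooth on $[0,t_0]$. The domain $\Omega_0^\delta$ contains the rotation of $U_0$ by $\delta$, and also its mirror image in the horizontal axis. The flow commutes with rotations and reflections. By comparison, $\Omega_{t_0}^\delta$ contains $\Pi$ and its mirror image, but not $p$. These two paths form a loop around $p$, which is impossible since $\Omega_{t_0}^\delta$ is simply connected.
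\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Comparing $u$ with affine functions that vanish on the tangent planes of $\partial\Omega_0$, we get $|u_\nu|\le(S(1-|p|)-1)^{-1}$. Since $H=(n-1)/S$, \eqref{CYcond} holds for large $S$.

Let $\tau_*=(1-|p|^2/16)/(2n-2)$ and $t_*=S^2\tau_*$, and suppose that $T>t_*$. Define
$$\phi(\xi,\tau)=1+\varepsilon-(2n-2-\varepsilon)\tau-|\xi-p|^2+\varepsilon\log\frac2{|\xi|},\qquad\Psi(x,t)=S^2\phi\Big(\frac xS,\frac t{S^2}\Big).$$
We fix $\varepsilon\in(0,1)$ so small that $\phi(\cdot,\tau_*)<0$ on the sphere $|\xi|=|p|/2$. Let $c_2=2e^{-5/\varepsilon}$. For $0\le\tau\le\tau_*$ we have $\phi\ge1$ when $|\xi|\le c_2$, and $\phi<0$ when $|\xi|\ge3$. So for $S\ge1/c_2$ and $t\le t_*$,
$$\Psi\ge S^2\ \text{ on }\overline{B_1},\qquad|\nabla\Psi|\le CS\ \text{ on }\{\Psi=0\},$$
with $C$ independent of $S$.

The trace of $D^2(-\log|x|)$ on any hyperplane is at most $(3-n)/|x|^2$, which is nonpositive because $n\ge3$. Hence the trace of $D^2\Psi$ on any hyperplane is at most $-(2n-2)$. In particular, $\Psi$ is superharmonic.

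We have $\Psi>0$ on $\Gamma_0$. Suppose that $\Psi$ vanishes at a point of $\Gamma_t$ for the first time at $t\le t_*$. Then $u\le\Psi/S^2$ in $\Omega_t\setminus B_1$, so $f\le|\nabla\Psi|^2/S^4$ at that point. At the same point,
$$0\ge\Big(\frac d{dt}-\Delta_{\Gamma_t}\Big)\Psi=\partial_t\Psi-\operatorname{tr}_{\nu^\perp}D^2\Psi+f\Psi_\nu\ge\varepsilon-\frac{C^3}S,$$
where $\nu^\perp$ now denotes the tangent hyperplane. This is false for large $S$. Thus $\Psi>0$ on $\Gamma_{t_*}$, and by the minimum principle $\Psi>0$ in $\Omega_{t_*}$.

It follows that $\Omega_{t_*}$ misses the sphere $|x|=S|p|/2$. It contains the origin. Since $u_\nu^2\ge0$, it also contains the mean curvature flow of $\Omega_0$, which at time $t_*$ is the ball of radius $S|p|/4$ about $Sp$. So $\Omega_{t_*}$ is disconnected, a contradiction.
\end{proof}

\end{document}
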